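\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bl}{{\bf l}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator{\Km}{Km}

\begin{document}

\title[A short proof of Rose's formula]{Hyperelliptic curves on an Abelian surface:\\ a short proof of Rose's formula}
\author{Claude}
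\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the crepant resolution conjecture, Rose expressed the virtual numbers of hyperelliptic curves on a polarized Abelian surface in terms of MacMahon's sum-of-divisors functions. We give a short proof, in which the Yau--Zaslow formula is replaced by the fact that a simple Abelian surface contains no elliptic curve. A degeneration argument then removes the hypothesis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be a complex Abelian surface with a polarization of type $(1,n)$, and let $\beta\in H_2(A,\Z)$ be the dual class. Then $\beta^2=2n$, and curves in this class have arithmetic genus $n+1$. We allow $n=0$, in which case $A$ is a product of elliptic curves and $\beta$ is the class of a factor. A curve with hyperelliptic normalization can be translated so that $-1$ induces its hyperelliptic involution. Its Weierstrass points then map to the set $A[2]$ of $2$-torsion points, and one is led to the following problem.

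\begin{question}
Given non-negative integers $\bk=(k_v)_{v\in A[2]}$, how many such curves in the class $\beta$ have exactly $k_v$ Weierstrass points over each $v$?
\end{question}

Rose \cite{Ros14} attached to this question a virtual number $N_{\bk,n}$, defined by the Gromov--Witten theory of the orbifold $[A/\pm1]$ and recalled in Section \ref{sec_gw}. Put
\[
F_\bk(u)=\sum_{n\ge0}N_{\bk,n}u^n,\qquad P(\bk)=\{v\in A[2] : k_v\text{ is odd}\}.
\]

Choose a positively oriented basis $e_1,f_1,e_2,f_2$ of $H_1(A,\Z)$ in which $\beta=e_1\wedge f_1+n\,e_2\wedge f_2$. This identifies $A[2]$ with $\F_2^4$ for all $n$ at once. We add subsets of $A[2]$ by symmetric difference. Let
\[
\varepsilon_0=\langle e_1,f_1\rangle,\qquad \varepsilon_1=\langle e_1,f_1\rangle+\langle e_2,f_2\rangle,
\]
and let $\Pi$ be the group consisting of $\emptyset$, $A[2]$ and the affine hyperplanes. Call a subset $P$ \emph{admissible for $n$} if $P+\varepsilon_{n\bmod 2}\in\Pi$, and \emph{admissible} if this holds for some $n$. Finally, let $A_0=C_0=1$ and
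\begin{gather*}
A_j(q)=\sum_{0<m_1<\dots<m_j}\ \prod_{i=1}^j\frac{q^{m_i}}{(1-q^{m_i})^2},\qquad
C_j(q)=\sum_{\substack{0<m_1<\dots<m_j\\ m_i\text{ odd}}}\ \prod_{i=1}^j\frac{q^{m_i}}{(1-q^{m_i})^2},\\
E(q)=\sum_{m\ge0}\sigma_1(2m+1)q^{2m+1}.
\end{gather*}

\begin{theorem}\label{thm_main}
If $P=P(\bk)$ is admissible, then
\begin{equation}\label{eq_main}
F_\bk(u)=E(u)^{\frac12|P|-2}\prod_{v\in P}A_{\frac{k_v-1}{2}}(u^4)\prod_{v\notin P}C_{\frac{k_v}{2}}(u^2).
\end{equation}
Otherwise $F_\bk=0$. The series $E$, $A_j$ and $C_j$ lie in the ring of quasi-modular forms for $\Gamma_0(4)$.
\end{theorem}

This is \cite[Theorem 1.3]{Ros14}, without the assumption of the crepant resolution conjecture. (Rose indexes by $h=n+1$ and starts the sum at $h=g$, where $2g+2=\sum k_v$. The right side of \eqref{eq_main} has order $\frac12\sum k_v^2-2\ge g-1$, so the two conventions agree.)

Rose passes to the Kummer surface, inserts the Yau--Zaslow formula, expands a theta series of the Kummer lattice in Chebyshev polynomials, and applies the results of \cite{AR13}. Collapsed components are handled by hyperelliptic Hodge integrals. Later treatments also start from a known count on $K3$ surfaces. Oberdieck \cite[\S2.4]{Obe18} uses the Yau--Zaslow formula on the Kummer surface, and this leads to the closed formula of Bryan, Oberdieck, Pandharipande and Yin \cite{BOPY18} for the sum over all $\bk$ of a given genus. Bryan and Pietromonaco \cite{BP22} obtain a sheaf-theoretic version from the Katz--Klemm--Vafa formula and the Donaldson--Thomas crepant resolution theorem.

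We keep Rose's passage to the Kummer surface and his theta series. However, we use only that the invariant of a primitive class on a $K3$ surface depends on its square. This determines all the $F_\bk$ up to one common factor, and the absence of elliptic curves on a simple Abelian surface determines the factor. The Yau--Zaslow formula becomes a corollary.

To remove the hypothesis, we degenerate the orbifold and the Kummer surface so that they have the same main component. On the Kummer side this is the formula of Abramovich and Bertram \cite{AB01}, proved by degeneration as in \cite{BP15}. The idea of comparing an orbifold and its resolution with a common count of hyperelliptic curves goes back to Graber \cite{Gra01} and Wise \cite{Wis07} for $\PP^2$. No Hodge integral is needed.

\begin{remark}
Theorem \ref{thm_main} concerns the invariants that Rose defines for every $A$ \cite[Remark 2.15]{Ros14}. For generic $A$ he also describes them by means of maps without collapsed components. We prove that description under an explicit transversality condition, and show that Picard number one alone is not enough. We do not prove that a very general $A$ satisfies the condition. A similar one is assumed in \cite{BOPY18}; see \cite{BGS26} for recent counts of actual curves.
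\end{remark}

Section \ref{sec_prelim} fixes the curve classes and the invariants, and states the identity that the crepant resolution conjecture provides. Section \ref{sec_main} deduces Theorem \ref{thm_main} from it, and these two sections form a complete proof of Rose's conditional statement. Section \ref{sec_comparison} proves the identity. Appendix \ref{app}, which is not used elsewhere, treats maps without collapsed components.

\section{Preliminaries}\label{sec_prelim}

We write $|\bk|=\sum k_v$, $\bk!=\prod k_v!$ and $x^\bk=\prod x_v^{k_v}$.

\subsection{Curve classes on the Kummer surface}

Let $Y=\Km(A)$ be the minimal resolution of $A/\pm1$, with exceptional $(-2)$-curves $E_v$ for $v\in A[2]$. Pulling back to the blow-up of $A$ along $A[2]$ and pushing forward to $Y$ gives a map $\alpha:H_2(A,\Z)\to H_2(Y,\Z)$. We use the following classical facts \cite[VIII.5]{BPV84}:
\[
\alpha(b)\cdot\alpha(b')=2\,b\cdot b',\qquad \alpha(b)\cdot E_v=0,\qquad
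\tfrac12\sum_{v\in T}E_v\in H_2(Y,\Z)\iff T\in\Pi.
\]
The classes on $Y$ that lie over $\beta$ are the integral ones among
\[
\gamma_\bk=\tfrac12\Big(\alpha(\beta)-\sum_v k_vE_v\Big),\qquad \bk\in\Z^{A[2]}.
\]
They satisfy
\begin{equation}\label{eq_square}
\gamma_\bk\cdot E_v=k_v,\qquad \gamma_\bk^2=n-\tfrac12\sum_v k_v^2 .
\end{equation}

\begin{lemma}\label{lem_lattice}
The class $\gamma_\bk$ is integral if and only if $P(\bk)$ is admissible for $n$, and it is then primitive. An admissible set determines the parity of $n$, and its cardinality is even and at least $4$.
\end{lemma}

\begin{proof}
Integrality is a topological question, so we may take $A=T_1\times T_2$ with $T_i$ an elliptic curve of class $e_i\wedge f_i$. The proper transform of $T_i/\pm1$ has class $\frac12(\alpha[T_i]-\sum_{v\in T_i[2]}E_v)$. The first of these classes plus $n$ times the second is an integral class $\gamma_\bl$ with $P(\bl)=\varepsilon_{n\bmod2}$. Hence $\gamma_\bk$ is integral exactly when $P(\bk)+P(\bl)\in\Pi$. It is then primitive, since $\gamma_\bk\cdot\alpha[T_2]=1$.

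In coordinates $(a_1,b_1,a_2,b_2)$ on $\F_2^4$, a set is admissible for $n$ when its indicator function is $a_2b_2+na_1b_1$ plus an affine function. This determines $n$ modulo $2$. For each of the four values of $(a_1,b_1)$, such a function equals $1$ at an odd number of points $(a_2,b_2)$.
\end{proof}

\subsection{The Gromov--Witten invariants}\label{sec_gw}

Let $X=[A/\pm1]$. All invariants of $X$ and $Y$ are reduced and have genus $0$. We recall the standard construction; see \cite{BL00}, \cite{MP13} and \cite[\S0.1]{PT16}.

Let $\cA\to B$ be a family of complex tori over a smooth curve, with fibre $A$ over $0\in B$. Call it \emph{transverse} if, near $0$, the locus where $\beta$ has type $(1,1)$ is the reduced point $0$. The same then holds for each $\gamma_\bk$ in the family of Kummer surfaces, because the $E_v$ remain algebraic. Stable maps to $X$ or $Y$ in these classes form an open and closed substack of the space of stable maps to the corresponding threefold. The reduced class is the restriction of the virtual class of the threefold, and it has dimension $0$. The extra direction serves only to cancel the trivial quotient of the obstruction sheaf given by the holomorphic $2$-form. The reduced class is independent of the transverse family (Rose uses the twistor family), and its degree is invariant under deformations of $(A,\beta)$.

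A twisted stable map to $X$ pulls back to a double cover mapping to $A$. Consider the maps for which this cover has class $\beta$, and which have $k_v$ ordered $\Z/2$-markings over each $v$. Let $GW_{\bk,n}$ be the degree of their reduced class. The numbers $N_{\bk,n}$ are defined by
\begin{equation}\label{eq_def}
\sum_{\bk\ge0}GW_{\bk,n}\frac{z^\bk}{\bk!}=\sum_{\bk\ge0}N_{\bk,n}\,x^\bk,\qquad x_v=2\sin(z_v/2).
\end{equation}

On a projective $K3$ surface, let $\gamma$ be a primitive algebraic class that is positive on some K\"ahler class. By deformation invariance and the Torelli theorem, its invariant depends only on the even integer $\gamma^2$ \cite{BL00,MP13}. Call it $r(\gamma^2)$. We have $r(m)=0$ for $m<-2$, and $r(-2)=1$ is the contribution of a smooth rational curve. This applies to every integral $\gamma_\bk$, which is positive on $\alpha(\text{ample})-\epsilon\sum E_v$ for small $\epsilon>0$.

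\begin{proposition}[Comparison formula]\label{prop_comparison}
For each $n\ge0$, only finitely many $N_{\bk,n}$ are non-zero, and
\begin{equation}\label{eq_comparison}
\sum_{\bk\ge0}N_{\bk,n}\prod_v(y_v+y_v^{-1})^{k_v}=\sum_{\gamma_\bk\text{ integral}}r(\gamma_\bk^2)\,y^\bk .
\end{equation}
\end{proposition}

We prove this in Section \ref{sec_comparison}.

\begin{remark}
Proposition \ref{prop_comparison} is Rose's hypothesis, rewritten. The right side of \eqref{eq_comparison} is a Laurent polynomial invariant under each $y_v\mapsto y_v^{-1}$, so it is a polynomial in the $y_v+y_v^{-1}$. Put $y_v=ie^{-iz_v/2}$. Then $y_v+y_v^{-1}=2\sin(z_v/2)$, and the class $E_v$ has weight $y_v^{-2}=-e^{iz_v}$. So \eqref{eq_comparison} says that the potentials of $X$ and $Y$ agree under the change of variables of Bryan and Graber \cite{BG09}. The roots of unity in \cite[\S3.2]{Ros14} carry a further sign $(-1)^n$, which is offset by a factor $i^{|P|}$ left out in the proof of Lemma 3.10 there.
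\end{remark}

\section{Main Computation}\label{sec_main}

\subsection{The generating function on $\Km(A)$}

Put
\[
Z(u)=\sum_{m\text{ even}}r(m)u^m=u^{-2}+\cdots,\qquad
\theta_j(y)=\sum_{k\equiv j\ (\mathrm{mod}\ 2)}u^{k^2/2}y^k\quad(j=0,1).
\]

\begin{lemma}\label{lem_sum}
Let $x_v=y_v+y_v^{-1}$. If $P$ is admissible, then
\[
\sum_{P(\bk)=P}F_\bk(u)\,x^\bk=Z(u)\prod_{v\in P}\theta_1(y_v)\prod_{v\notin P}\theta_0(y_v).
\]
If $P$ is not admissible, the left side is zero.
\end{lemma}

\begin{proof}
In \eqref{eq_comparison}, keep the terms that are odd in $y_v$ for $v\in P$ and even in the other variables. Multiply by $u^n$ and sum over $n\ge0$. On the left we obtain the stated sum. On the right, by Lemma \ref{lem_lattice}, nothing survives unless $P$ is admissible for $n$.

Suppose that $P$ is admissible, and fix $\bk$ with $P(\bk)=P$. Then $\frac12\sum k_v^2\ge2$. So as $n\ge0$ runs through the integers of the correct parity, $m=\gamma_\bk^2$ takes every even value $m\ge-2$ exactly once. By \eqref{eq_square} we have $u^n=u^m\prod_vu^{k_v^2/2}$, and the sum factors as claimed.
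\end{proof}

The next identities are a form of those of Andrews and Rose \cite{AR13}.

\begin{lemma}\label{lem_theta}
With $x=y+y^{-1}$, we have
\[
\theta_0(y)=c\sum_{j\ge0}C_j(u^2)x^{2j},\qquad \theta_1(y)=a\sum_{j\ge0}A_j(u^4)x^{2j+1},
\]
where $c=\prod_{m\ge1}(1-u^{4m})(1-u^{4m-2})^2$ and $a=u^{1/2}\prod_{m\ge1}(1-u^{4m})^3$.
\end{lemma}

\begin{proof}
Jacobi's triple product identity reads
\[
\sum_{j\in\Z}q^{j^2}w^j=\prod_{m\ge1}(1-q^{2m})(1+q^{2m-1}w)(1+q^{2m-1}w^{-1}).
\]
Taking $q=u^2$, and $w=y^2$ or $w=u^2y^2$, gives
\begin{align*}
\theta_0(y)&=\prod_{m\ge1}(1-u^{4m})(1+u^{4m-2}y^2)(1+u^{4m-2}y^{-2}),\\
\theta_1(y)&=u^{1/2}x\prod_{m\ge1}(1-u^{4m})(1+u^{4m}y^2)(1+u^{4m}y^{-2}).
\end{align*}
Now substitute
\[
(1+ty^2)(1+ty^{-2})=(1-t)^2\Big(1+\frac{t}{(1-t)^2}\,x^2\Big)
\]
and expand in powers of $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

By Lemmas \ref{lem_sum} and \ref{lem_theta}, $F_\bk$ vanishes unless $P=P(\bk)$ is admissible, and in that case
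\begin{equation}\label{eq_unnormalized}
F_\bk(u)=\big(Za^4c^{12}\big)\Big(\frac{a^2}{c^2}\Big)^{\frac12|P|-2}\prod_{v\in P}A_{\frac{k_v-1}{2}}(u^4)\prod_{v\notin P}C_{\frac{k_v}{2}}(u^2).
\end{equation}

To find the first factor, let $\bk$ be the indicator function of $\varepsilon_0$. Then $F_\bk=Za^4c^{12}$, a power series with constant term $1$. For $n>0$ we may compute $N_{\bk,n}$ on a simple Abelian surface. By \eqref{eq_def}, it is a linear combination of invariants $GW_{\bl,n}$ with $|\bl|\le4$. The double cover of a genus $0$ twisted curve with at most four stacky markings has only components of genus at most $1$. Every map from such a curve to a simple Abelian surface is constant, so these moduli spaces are empty. Therefore
\begin{equation}\label{eq_normalization}
Za^4c^{12}=1.
\end{equation}

For the second factor, Legendre's identity \cite{Leg28}
\[
\prod_{m\ge1}\Big(\frac{1-q^{2m}}{1-q^{2m-1}}\Big)^4=\sum_{m\ge0}\sigma_1(2m+1)q^m,
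\]
taken at $q=u^2$, says that $a^2/c^2=E(u)$. Thus \eqref{eq_unnormalized} is \eqref{eq_main}.

Quasi-modularity follows from a known argument with symmetric functions (compare \cite{Bac24}). The series $A_j$ are the elementary symmetric functions of the quantities $q^m/(1-q^m)^2$, whose power sums are
\[
p_j(q)=\sum_{m\ge1}\frac{q^{mj}}{(1-q^m)^{2j}}=\sum_{m,d\ge1}\binom{d+j-1}{2j-1}q^{md}.
\]
The binomial coefficient is an odd polynomial in $d$. So $p_j$ is a linear combination of the series $\sum_m\sigma_{2i-1}(m)q^m$, which are Eisenstein series up to additive constants. By Newton's identities, each $A_j$ is quasi-modular of level $1$. Restricting to odd $m$ replaces $p_j(q)$ by $p_j(q)-p_j(q^2)$, so each $C_j$ is quasi-modular for $\Gamma_0(2)$. Finally, $E(q)=p_1(q)-3p_1(q^2)+2p_1(q^4)$. \qed

\subsection{A consequence for $K3$ surfaces}

Written out, \eqref{eq_normalization} is the Yau--Zaslow formula for primitive classes, proved for these invariants by Bryan and Leung \cite{BL00}.

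\begin{corollary}
We have $\sum_{d\ge0}r(2d-2)q^d=\prod_{m\ge1}(1-q^m)^{-24}$.
\end{corollary}

\begin{proof}
Since $a^4c^{12}=u^2\prod_{m\ge1}(1-u^{2m})^{24}$, this is \eqref{eq_normalization} with $q=u^2$.
\end{proof}

\section{Proof of the Comparison Formula}\label{sec_comparison}

\subsection{A projective transverse family}

By deformation invariance, it suffices to prove Proposition \ref{prop_comparison} on one surface for each $n$. We choose it so that the reduced invariants are computed inside a projective threefold, as is done for $K3$ surfaces in \cite{MP13,PT16}.

\begin{lemma}\label{lem_family}
For each $n\ge0$ there is a pair $(A,\beta)$ such that
\begin{enumerate}
\item $\beta$ is not the sum of two non-zero effective classes;
\item there is a transverse family $\cA\to B$ which is a projective Abelian scheme, with constant $2$-torsion, over a smooth projective curve.
\end{enumerate}
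\end{lemma}

\begin{proof}
For $n=0$, any product satisfies (1). For $n>0$, fix $m\ge1$ and let $\delta=e_1\wedge e_2+m\,f_1\wedge f_2$. Then $\delta\cdot\beta=0$ and $\delta^2=-2m$. The polarized surfaces on which $\delta$ is algebraic form a divisor in the Siegel space, whose very general point has N\'eron--Severi group $\Z\beta\oplus\Z\delta$. On such a surface, every non-zero effective class has a positive coefficient of $\beta$. This gives (1).

In both cases $A$ has a polarization that is not proportional to $\beta$. Consider the smooth fine moduli space for that polarization with full level $4$ structure. Near $A$, the class $\beta$ remains algebraic along a smooth divisor. The Satake boundary has codimension $2$, so a general complete intersection curve $B$ through $A$ is smooth, misses the boundary, and is transverse to this divisor.
\end{proof}

\subsection{Two degenerations}

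Let $\cY\to B$ be the family of Kummer surfaces, with exceptional divisor $\cE=\coprod_v\cE_v$. We use two degenerations. In each, the special fibre is $\cY$ with a \emph{cap} attached along every $\cE_v$, and each cap is a locally trivial bundle over $B$.
\begin{enumerate}
\item[(a)] Deform $\cY$ to the normal cone of $\cE$. The fibre of each cap is the Hirzebruch surface $\mathbf F_2$, attached along a section $D$ with $D^2=2$. The negative section $\Sigma$ is the limit of $E_v$.
\item[(b)] Deform the coarse space $\cA/\pm1$ to the normal cone of its singular locus. The fibre of each cap is the quadric cone $Q=\PP(1,1,2)$, attached along a smooth conic $D$. The total space is singular only along the sixteen families of $A_1$-points. These specialize to the vertices of the cones, away from $D$, and we give them their $\Z/2$-stabilizers. This is a degeneration of $[\cA/\pm1]$ with smooth total space.
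\end{enumerate}

We apply Li's degeneration formula \cite{Li02}, in the form proved for orbifolds by Abramovich and Fantechi \cite{AF16}. In genus $0$, it expresses an invariant of the general fibre as a sum over trees. Each vertex is assigned a component of the special fibre, a curve class and some of the markings. Each edge joins vertices on different components and carries a contact order. To get the term of a tree, take the product of the virtual classes of relative stable maps at its vertices, pull back along the diagonal of the double locus once for each edge, and take the degree. Then multiply by the product of the contact orders and divide by the number of automorphisms of the tree.

The formula is proved by identities between virtual cycles, so it applies to any open and closed substack of the moduli space of the degeneration. We take the maps that project into the fibre $A/\pm1$ over $0$, in the class corresponding to $\beta$. This substack is open and closed because the family is transverse.

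Two series record the relative invariants of the caps. In both, there is one contact point with $D$, of order one, and its position is fixed. Let $\phi$ be the fibre class of $\mathbf F_2$. Let $\ell$ be the class of a line on $Q$, and let $\tau$ be the class of the twisted sector of $Q$. Put
\[
s(z)=\sum_{m\ge0}\langle\tau^m\mid\pt\rangle^{Q/D}_{\ell}\,\frac{z^m}{m!},\qquad
t(y)=\sum_{j\ge0}\langle\ \mid\pt\rangle^{\mathbf F_2/D}_{\phi+j\Sigma}\;y^{1-2j}.
\]

\begin{lemma}\label{lem_degeneration}
There is a polynomial $R(x)=\sum_{\bl\ge0}R_\bl\,x^\bl$ such that
\[
\sum_{\bk\ge0}GW_{\bk,n}\frac{z^\bk}{\bk!}=\sum_\bl R_\bl\prod_vs(z_v)^{l_v},\qquad
\sum_{\gamma_\bk\text{ integral}}r(\gamma_\bk^2)\,y^\bk=\sum_\bl R_\bl\prod_vt(y_v)^{l_v}.
\]
\end{lemma}

\begin{proof}
Consider a contributing tree in either degeneration. The curves at its vertices on $\cY$ determine effective cycles on $A$ whose classes add up to $\beta$. By Lemma \ref{lem_family}(1), exactly one of these cycles is non-zero. Any other vertex on $\cY$ would have class $\sum a_vE_v$ with $a_v\ge0$, and total contact order $-2a_v$ along $\cE_v$. It would therefore have no edges, which is impossible in a connected tree. So there is a single vertex on $\cY$, of some class $\gamma_\bl$ with $\bl\ge0$. The tree is a star, and each vertex on a cap has one edge.

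If there are $e$ edges, the virtual dimension at the central vertex is
\[
e-(K_\cY+\cE)\cdot\gamma_\bl=e-|\bl|.
\]
The contact orders add up to $|\bl|$, so this is negative unless they all equal one. In that case the virtual class is a $0$-cycle, and we define $\bl!\,R_\bl$ to be its degree. This number is the same in (a) and (b). If it is non-zero, then $Y$ contains an irreducible curve of class $\gamma_{\bl'}$ with $\bl'\ge\bl$. Since $\gamma_{\bl'}^2\ge-2$, equation \eqref{eq_square} leaves only finitely many $\bl$.

Pulling a $0$-cycle back along the diagonals fixes the contact point of each outer vertex. The caps are products near $0\in B$ and the genus is $0$, so each outer vertex contributes an invariant of $(\mathbf F_2,D)$ or $(Q,D)$ with a point condition. Its class has degree one on $D$, and is therefore $\phi+j\Sigma$ in (a) and $\ell$ in (b).

In (a), a vertex of class $\phi+j\Sigma$ over $v$ adds $1-2j$ to the intersection number of the total class with $E_v$. In (b), the stacky markings over $v$ are distributed among the $l_v$ outer vertices over $v$. Summing over all choices, and dividing by $\bl!$ for the ordering of the edges, gives the two formulas.
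\end{proof}

\subsection{The two caps}

\begin{lemma}\label{lem_caps}
We have $t(y)=y+y^{-1}$ and $s(z)=2\sin(z/2)$.
\end{lemma}

\begin{proof}
The pair $(\mathbf F_2,D)$ deforms to $\PP^1\times\PP^1$ with its diagonal, and $\phi+j\Sigma$ becomes the class of bidegree $(1-j,j)$. For $j=0$ and $j=1$ there is one curve through a given point, and it is unobstructed. For $j\ge2$ the class is not effective. This gives $t$.

A map to $Q$ of class $\ell$ is a line, possibly with collapsed components at the vertex. It is always transverse to $D$, so the relative invariants in $s$ are ordinary ones. That is, $s=\lla\pt\rra$, where
\[
\lla\ \cdots\rra=\sum_{m\ge0}\langle\ \cdots,\tau^m\rangle^Q_\ell\,\frac{z^m}{m!}.
\]
One line passes through a general point. It has one stacky point and is unobstructed, so $s(0)=0$ and $s'(0)=1$.

A map of degree zero with a stacky marking is collapsed to the vertex. There the untwisted classes of positive degree restrict to zero, and the invariants $\langle\tau^m\rangle_0$ vanish because their virtual dimension is $-1$. Hence the only non-zero invariant of degree zero that involves $\tau$ is $\langle1,\tau,\tau\rangle_0=\frac12$. The degree zero part of the quantum product is thus independent of $z$, with
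\[
\tau\cdot\tau=\tfrac12\pt,\qquad \tau\cdot D=0,\qquad D\cdot D=2\,\pt.
\]
The WDVV equation \cite{AGV08} for $(\tau,\tau,D,D)$ in the class $\ell$ reads
\[
\lla\tau\cdot\tau,D,D\rra+\lla\tau,\tau,D\cdot D\rra=2\lla\tau\cdot D,\tau,D\rra=0.
\]
As $D\cdot\ell=1$, the divisor equation turns this into $\frac12s+2s''=0$. Hence $s=2\sin(z/2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_comparison}]
By \eqref{eq_def} and Lemma \ref{lem_caps}, the first formula of Lemma \ref{lem_degeneration} says that $N_{\bk,n}=R_\bk$. The second is then \eqref{eq_comparison}.
\end{proof}

\appendix

\section{Maps Without Collapsed Components}\label{app}

Suppose that $A$ has Picard number one. Among the twisted stable maps that define $GW_{\bk,n}$, let $M^\circ_\bk$ be the locus of those with no collapsed component. It is finite, since $Y$ is not covered by rational curves. Its reduced class therefore has degree $GW^\circ_{\bk,n}$ equal to its length. Rose's description of $N_{\bk,n}$ for generic $A$ is $GW^\circ_{\bk,n}/\bk!$. We prove it under the following condition.
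\begin{enumerate}
\item[(T)] For every rational curve on $Y$ in one of the classes $\gamma_\bl$, the pull-back of $\sum E_v$ to the normalization is reduced.
\end{enumerate}

\begin{proposition}
If $A$ satisfies {\rm(T)}, then $N_{\bk,n}=GW^\circ_{\bk,n}/\bk!$.
\end{proposition}

\begin{proof}
Let $M_\bk$ be the space of genus $0$ relative stable maps to $(Y,\sum E_v)$ of class $\gamma_\bk$, with all contact orders equal to one. For such a map, the part lying in $Y$ itself is the normalization of a rational curve, and by (T) it is transverse to $\sum E_v$. The rest is a union of trees in the expansion, each attached at one point. A tree that has degree $d$ over $E_v$ carries $1-2d$ markings. So $d=0$, and every tree is a chain of fibres. By stability, the target is not expanded.

Thus $M_\bk$ parametrizes maps $\PP^1\to Y$ transverse to $\sum E_v$. Taking the double cover branched at the contact points identifies it with an open subscheme of $M^\circ_\bk$. By (T), this is all of $M^\circ_\bk$.

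The spaces $M_\bk$ form a proper family over the moduli space of polarized surfaces with level structure. So over a Zariski neighbourhood of $A$ they consist of transverse maps from $\PP^1$. There they are finite, and their length is constant by deformation invariance. The divisors used in Lemma \ref{lem_family} for $m=1,2,\dots$ are distinct, so this neighbourhood contains a surface of the kind used there. On that surface the length is $\bk!\,R_\bk=\bk!\,N_{\bk,n}$.
\end{proof}

\begin{remark}
Picard number one alone does not suffice. Let $C$ be the genus $2$ curve $w^2=p(t)^2-1$, where $p$ is a general cubic. The difference of its two points at infinity is a point $\xi$ of order $3$ in the Jacobian. Map $C$ to $A=J(C)/\langle\xi\rangle$, using a Weierstrass point as base point. The image has $n=3$. It passes through six points of $A[2]$ at its Weierstrass points, and twice through a seventh at its points at infinity.

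Let $\bk$ take the value $1$ at the six points, $2$ at the seventh, and $0$ elsewhere. Then $\gamma_\bk^2=-2$, so by \eqref{eq_square} no class $\gamma_\bl$ with $\bl\ge\bk$ and $\bl\ne\bk$ contains an irreducible curve. Hence the image of $C$ gives a $(-2)$-curve of class $\gamma_\bk$, and this is the only irreducible curve of that class. Since $C$ has genus $2$ and $|\bk|=8$, the space $M^\circ_\bk$ is empty. On the other hand, $F_\bk=E(u)C_1(u^2)=u^3+\cdots$, so $N_{\bk,3}=1$.

For very general $p$, the surface $A$ has Picard number one. Indeed, at $p=4t^3-3t$ the curve has two nodes, which the family smooths independently. Nearby, the diagonal periods $\tau_{11}$ and $\tau_{22}$ have independent unipotent monodromies, while $e^{2\pi i\tau_{12}}$ tends to the cross-ratio $4^{\pm1}$ of the four branches. An extra N\'eron--Severi class would give a rational linear relation among $1$, $\tau_{11}$, $\tau_{12}$, $\tau_{22}$ and $\tau_{12}^2-\tau_{11}\tau_{22}$. By monodromy it could involve only $1$ and $\tau_{12}$, and this is impossible because $\tau_{12}$ is not real.
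\end{remark}

\end{document}
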